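\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ipp}{\operatorname{ipp}}

\title{The Tractability Boundary for Forest-Based Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forest-based networks model the exchange of genetic material between separate lineages. They are the phylogenetic networks whose vertices can be partitioned into induced paths that end in leaves. Lafond and Moulton proved that recognizing them is NP-complete, and asked what happens on the standard subclasses of networks, on networks of bounded level, and on binary unrooted networks.

We answer these questions, and show that for binary rooted networks there is a sharp threshold in terms of visibility. If no two invisible vertices are adjacent, that is, if the network is nearly stable, then the minimum number of induced paths is given by an exact formula that can be evaluated in linear time. If two consecutive invisible vertices are allowed, then recognition is NP-complete, even when every reticulation is visible.

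We also show that recognition is polynomial-time solvable on galled networks and NP-complete on tree-sibling networks, whereas a network that is both tree-sibling and reticulation-visible is always forest-based. The minimum number of induced paths can be computed in time $O(2^{\ell}n)$ on level-$\ell$ networks, but in general it is NP-hard to approximate within a factor $n^{1-\varepsilon}$. Finally, recognition is NP-complete for binary unrooted networks with four leaves. In particular, it is NP-complete to split a bipartite graph of maximum degree three into two induced paths.
\end{abstract}

\section{Introduction}

Phylogenetic networks are used in place of trees when the history of a set of species includes events such as hybridization or introgression \cite{steel}. A natural question about such a network is whether it can be explained by tree-like evolution together with some additional arcs. If the arcs are added to one tree, then the network is called \emph{tree-based} \cite{fs}. If they are added to a forest, and each new arc joins two different trees, then it is called \emph{forest-based} \cite{hms}.

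Both notions can be expressed in terms of paths. A binary network is tree-based exactly when its vertices can be partitioned into directed paths that end in leaves \cite{fss}, and it is forest-based exactly when these paths can be chosen to be induced \cite{hms,lm}. The first condition is a matching problem and is well understood. In particular, Hayamizu \cite{hayamizu}, following work in \cite{jvi,zhang}, showed that the only obstructions are certain zig-zag trails, and that counting these trails gives the distance from being tree-based. The second condition is harder to handle, since an arc that spoils a path can join two vertices that are far apart on it.

Indeed, Lafond and Moulton \cite{lm} showed that it is NP-complete to decide whether a binary network is forest-based, even if it is tree-based and has three leaves. On the other hand, every binary tree-child network is forest-based \cite{hms}, and so is every orchard \cite{lm}. Several well-studied classes lie between these extremes, and Lafond and Moulton asked for the complexity of the problem on three of them: the nearly stable, the reticulation-visible and the tree-sibling networks. They also asked whether the problem is fixed-parameter tractable in the level, whether it is hard for binary unrooted networks, and what can be said about measures of proximity to the forest-based networks.

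In this paper, we shall answer these questions. Our main tool is visibility, where a vertex is \emph{visible} if it separates the root from some leaf. Let $h(N)$ be the largest number of consecutive invisible vertices on a directed path of a binary network $N$. The case $h(N)=0$ is that of tree-child networks, and the case $h(N)\le 1$ is that of nearly stable networks. For the latter, we prove that the minimum number of induced paths equals the number of leaves plus the number of zig-zag trails of a certain kind. This gives a characterization by forbidden structures and a linear-time algorithm. We then show that nothing similar can be expected for $h(N)\le 2$, where the problem is NP-complete even if all reticulations are visible.

The problem is also NP-complete on tree-sibling networks. We complement the two hardness results by showing that every network lying in both classes is forest-based. We also give a polynomial-time algorithm for galled networks, the best-known subclass of the reticulation-visible networks. On galled networks both $h(N)$ and the level are unbounded, and the obstructions are of a different type: they are violations of Hall's condition in an auxiliary bipartite graph. For networks of level $\ell$ we give an $O(2^\ell n)$ algorithm, and the exponent cannot be improved to $o(\ell)$ under the Exponential Time Hypothesis (ETH) \cite{ipz}.

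We now mention some related work. Visibility and the decomposition of a network into tree components were developed largely for the tree containment problem, which is polynomial-time solvable on both nearly stable \cite{gambette} and reticulation-visible networks \cite{gdz}. Our results show that these two classes behave differently for the present problem. Proximity measures were introduced for tree-based networks in \cite{fss}, and have recently been studied for other classes in \cite{prox}. For undirected graphs, Le, Le and M\"uller \cite{llm} proved that partitioning into two induced paths is NP-complete. Their instances have unbounded degree, as do the unrooted networks in the Turing reduction of \cite{lm}. Our unrooted instances are subcubic and bipartite, and so they also settle the bipartite case, which is listed as open by Fernau et al.\ \cite[Table~1]{fernau}.

The rest of the paper is organized as follows. Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:trails} relates induced path partitions to zig-zag trails. We prove the hardness results for rooted networks in Section~\ref{sec:hard}, and treat the tractable cases in Section~\ref{sec:tract}. Section~\ref{sec:unrooted} concerns unrooted networks. We finish with a discussion and some open problems.

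\section{Preliminaries}\label{sec:prelim}

Except in Section~\ref{sec:unrooted}, all networks are rooted and binary. Thus, a \emph{network} $N$ is a directed acyclic graph without parallel arcs that has a single \emph{root}, of indegree $0$ and outdegree $2$. Every other vertex is a \emph{leaf} (indegree $1$, outdegree $0$), a \emph{tree vertex} (indegree $1$, outdegree $2$) or a \emph{reticulation} (indegree $2$, outdegree $1$). The root also counts as a tree vertex. We write $L(N)$ for the set of leaves and $n$ for the number of vertices. A \emph{tree child} of a vertex is a child of indegree $1$. The \emph{level} of $N$ is the largest number of reticulations in a biconnected component of its underlying graph.

A vertex $v$ \emph{dominates} a vertex $w$ if every directed path from the root to $w$ contains $v$, and $v$ is \emph{visible} if it dominates a leaf. Domination is reflexive and transitive. We shall use the following two immediate facts.
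\begin{itemize}
\item[(D1)] A vertex dominates its tree children. Hence a vertex with a visible tree child is visible.
\item[(D2)] If $v$ dominates $w\neq v$, then $v$ dominates every parent of $w$.
\end{itemize}

The \emph{tree components} of $N$ are the trees that remain when all reticulations are deleted. A tree component can only be entered at its root. Hence, as $N$ is acyclic, a directed path between two vertices of a tree component stays inside that component. For two vertices of the same tree component, we say that $u$ is \emph{above} $v$, and $v$ is \emph{below} $u$, if $u$ is a proper ancestor of $v$. A reticulation is \emph{inner} if its two parents lie in the same tree component. The network $N$ is
\begin{itemize}
\item \emph{nearly stable} \cite{gambette} if no arc joins two invisible vertices;
\item \emph{reticulation-visible} if all of its reticulations are visible;
\item \emph{galled} \cite{hk} if all of its reticulations are inner;
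\item \emph{tree-sibling} \cite{cardona} if every reticulation has a parent that has a tree child.
\end{itemize}

A \emph{path partition} of $N$ is a partition of its vertex set into directed paths. If $w$ comes directly after $v$ on one of these paths, then $w$ is the \emph{successor} of $v$, and we say that $v$ \emph{uses} $w$, that the arc $(v,w)$ is \emph{used}, and that $w$ is \emph{entered}. The number of paths equals the number of vertices without a successor. A \emph{chord} is an unused arc whose two ends lie on the same path. Note that the head of a chord is a reticulation whose two parents both lie on its path. A path partition without chords is an \emph{induced path partition}, or IPP, and it is a \emph{leaf IPP} if every path ends in a leaf. We let $\ipp(N)$ denote the smallest number of paths in an IPP of $N$.

\section{Forest-based networks and zig-zag trails}\label{sec:trails}

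A network $N$ is \emph{forest-based} if it has a spanning forest with leaf set $L(N)$ such that every arc outside the forest joins two different trees. We shall only use the following characterization.

\begin{theorem}[{\cite[Theorem~1]{hms}, \cite[Theorem~1]{lm}}]\label{thm:link}
A network is forest-based if and only if it has a leaf IPP.
\end{theorem}

Every leaf ends a path, and so $N$ is forest-based if and only if $\ipp(N)=|L(N)|$. The difference $\ipp(N)-|L(N)|$ is thus a measure of proximity to the forest-based networks. It is the direct analogue of the path index of \cite{fss} for tree-based networks.

Consider the bipartite graph that has a \emph{tail} for each non-leaf vertex of $N$, a \emph{head} for each non-root vertex, and an edge from the tail $u$ to the head $v$ for each arc $(u,v)$. Its matchings are precisely the sets of used arcs of the path partitions of $N$. It has maximum degree $2$, and so its components are paths and even cycles. These are the maximal zig-zag trails of \cite{hayamizu}, and we simply call them \emph{trails}.

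We draw a trail that is a path from left to right, and say that a tail \emph{points} left or right according to the position of its successor. An end of such a trail is either a tail that is a reticulation, or a head of indegree $1$. We call the end \emph{closed} in each of the following two cases, and \emph{open} otherwise.
\begin{itemize}
\item[(R)] The end is a tail that is a reticulation. This reticulation is the \emph{anchor} of the end.
\item[(T)] The end is a head $w$ that is a tree vertex with two reticulation children $r$ and $r'$, and the parent $v$ of $w$ is also a parent of $r$. The trail then begins $w\leftarrow v\rightarrow r\leftarrow w\rightarrow r'$, and the tail $w$ is the \emph{anchor} of the end.
\end{itemize}
A trail is \emph{blocked} if it is a path with two closed ends. We let $\beta(N)$ denote the number of blocked trails. The trails with two ends of type (R) are the obstructions to being tree-based. The ends of type (T) are what is new for induced paths.

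\begin{lemma}\label{lem:lower}
For every network $N$, we have $\ipp(N)\ge |L(N)|+\beta(N)$.
\end{lemma}

\begin{proof}
It suffices to show that, in any IPP, every blocked trail has a tail without a successor. Suppose that all tails of some blocked trail have successors.

The left anchor points right. This is clear for type (R). For type (T), if $w$ used $r$, then $v$ would have to use $w$, and $(v,r)$ would be a chord. As no head is entered twice, every tail to the right of the left anchor also points right. By symmetry, the right anchor points left.

Each anchor is the first or second tail from its end, and an end of type (T) forces the trail to have at least three tails. So the right anchor is equal to, or lies to the right of, the left anchor. This is a contradiction.
\end{proof}

\section{Hardness results}\label{sec:hard}

Recall that $h(N)$ is the largest number of consecutive invisible vertices on a directed path of $N$. We obtain the next two hardness results from a single reduction, in which one gadget has two different implementations.

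\begin{theorem}\label{thm:hard}
It is NP-complete to decide whether a network $N$ is forest-based in each of the following cases:
\begin{itemize}
\item[(i)] $N$ is reticulation-visible and $h(N)\le 2$;
\item[(ii)] $N$ is tree-sibling.
\end{itemize}
Moreover, assuming the ETH, neither case can be solved in time $2^{o(n)}$.
\end{theorem}

\begin{proof}
Membership in NP follows from Theorem~\ref{thm:link}. We reduce from satisfiability for formulas $\phi$ in conjunctive normal form in which every variable has two positive occurrences and one negative occurrence. There is a standard linear-size reduction from 3-SAT to this problem \cite{tovey}: remove variables that occur only once, give each remaining occurrence its own variable, link the copies of each original variable by a cycle of implications, and negate variables where necessary.

The network $N$ has a \emph{spine}, which is a directed path of tree vertices starting at the root. The last spine vertex has two leaves as children. Each of the others has one child off the spine. Whenever we say that a vertex \emph{hangs from the spine}, we give it a new spine vertex as a parent.

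\medskip\noindent\emph{Gates.}
A \emph{gate} has an \emph{entry} $g_1$, which is a tree vertex, and an \emph{exit} $z$, which is a reticulation. The parent of $g_1$, the child of $z$ and one parent of $z$ lie outside the gate. The last of these is called the \emph{side parent} of the gate. We require two properties.
\begin{itemize}
\item[(G1)] In every leaf IPP, the path through $g_1$ continues inside the gate to $z$.
\item[(G2)] The gate can be partitioned into induced paths, of which one goes from $g_1$ to $z$ and the others end in leaves.
\end{itemize}

For case (i), the gate has tree vertices $g_1,g_2,g_3,f_1,f_2$, reticulations $r_1,r_2,r_3,z$, and arcs
\[
g_1g_2,\quad g_2g_3,\quad g_1r_1,\quad g_3r_1,\quad g_2z,\quad g_3r_2,\quad f_2r_2,\quad f_1f_2,\quad f_1r_3,\quad f_2r_3 .
\]
Each $r_i$ has a leaf as its child, and $f_1$ hangs from the spine. In a leaf IPP, $f_2$ cannot use $r_3$, since $f_1$ would then use $f_2$ and $(f_1,r_3)$ would be a chord. So $f_2$ uses $r_2$, hence $g_3$ uses $r_1$, and hence $g_1$ uses $g_2$. If $g_2$ used $g_3$, then $(g_1,r_1)$ would be a chord. So $g_2$ uses $z$, which gives (G1). For (G2), take the path $g_1g_2z$, and the paths $g_3r_1$, $f_2r_2$ and $f_1r_3$ extended to their leaves.

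For case (ii), the gate has tree vertices $g_1,g_2$, reticulations $r_1,r_2,r_3,z$, and arcs
\[
g_1g_2,\quad g_1r_3,\quad g_2r_1,\quad g_2r_2,\quad r_1r_3,\quad r_2z .
\]
The child of $r_3$ is a leaf, and $r_1$ and $r_2$ hang from the spine. In a leaf IPP, $r_1$ uses $r_3$, and so $g_1$ uses $g_2$. If $g_2$ used $r_1$, then $(g_1,r_3)$ would be a chord. So $g_2$ uses $r_2$, which uses $z$, and this gives (G1). For (G2), take the path $g_1g_2r_2z$, and the path $r_1r_3$ extended to its leaf.

\medskip\noindent\emph{The construction.}
A \emph{line} is a sequence of tree vertices and gates in which each term is joined by an arc to the next one. Arcs enter a gate at its entry and leave it at its exit. The first term hangs from the spine, and the last term is followed by a leaf.

For each clause $C$, create a line consisting of a vertex $w_C$, then one vertex for each literal of $C$, and then a gate $G_C$ with side parent $w_C$. For a variable $x$, let $a_x$ and $b_x$ be the vertices of its positive occurrences, and let $c_x$ be the vertex of its negative occurrence. Create the line
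\[
w_x,\ \ a'_x,\ \ w'_x,\ \ c'_x,\ \ G_x,\ \ b'_x,\ \ G'_x ,
\]
where $G_x$ and $G'_x$ are gates with side parents $w_x$ and $w'_x$, respectively. Finally, give each of the \emph{pairs} $\{a_x,a'_x\}$, $\{b_x,b'_x\}$ and $\{c_x,c'_x\}$ a common child, which is a reticulation whose child is a leaf. We call the members of these pairs \emph{ports}. The result is a network $N$ whose size is linear in that of $\phi$.

In case (i), the vertex $g_1$ of a gate dominates the child of $r_1$, and $f_1$ dominates the child of $r_3$. It now follows from (D1) that all vertices of $N$ are visible, except possibly the vertices $g_2,g_3,f_2$ of the gates. So $N$ is reticulation-visible and $h(N)\le 2$. In case (ii), each reticulation has a parent that is a spine vertex, a port, a side parent or an entry, and each of these has a child that is a tree vertex. So $N$ is tree-sibling.

\medskip\noindent\emph{Correctness.}
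The \emph{range} of a gate is the set of ports that lie on its line between its side parent and the gate itself. So the range of $G_C$ consists of the literals of $C$, that of $G_x$ is $\{a'_x,c'_x\}$, and that of $G'_x$ is $\{c'_x,b'_x\}$. Call a set of ports \emph{good} if it meets every range and contains at most one port from each pair.

The formula $\phi$ is satisfiable if and only if there is a good set. Indeed, given a satisfying assignment, take $a_x,b_x,c'_x$ if $x$ is true, and $c_x,a'_x,b'_x$ if $x$ is false. Conversely, if a good set contains $c_x$, then it omits $c'_x$. It therefore contains $a'_x$ and $b'_x$, and omits $a_x$ and $b_x$. So we satisfy $\phi$ by making $x$ false exactly when the set contains $c_x$. It remains to show that $N$ has a leaf IPP if and only if there is a good set.

($\Rightarrow$) Given a leaf IPP, let $X$ be the set of ports that use their reticulation child. Then $X$ contains at most one port from each pair. By (G1), no side parent uses the exit of its gate, and a path that enters a gate reaches its exit. So if $X$ missed the range of some gate, then the path through the side parent would follow the line as far as the exit of that gate. The arc from the side parent to the exit would then be a chord. Hence $X$ is good.

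($\Leftarrow$) Given a good set $X$, let each port in $X$ use its reticulation child, and partition each gate as in (G2). Let the spine, extended to a leaf, be one path. Let all other vertices of the lines continue along their lines, and let the common child of each pair use its leaf. Every path then ends in a leaf, no path meets two lines, and the spine path meets no line. It follows that no chord ends at the common child of a pair, or at a reticulation that hangs from the spine. By (G2), no chord lies inside a gate. Finally, the path through a side parent leaves its line at a port of the range, and so does not reach the exit of the gate. Hence we have a leaf IPP.

The statement about the ETH follows from the sparsification lemma \cite{ipz}, since both reductions have linear size.
\end{proof}

We next show that, on general networks, the proximity to the forest-based networks cannot be estimated in any useful way.

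\begin{theorem}\label{thm:approx}
Let $\varepsilon>0$. Given a tree-based network $N$ with three leaves, it is NP-hard to distinguish between $\ipp(N)=3$ and $\ipp(N)>n^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
We use the directed acyclic graphs $G$ constructed in \cite[Theorem~3 and Corollary~3]{lm}. Such a graph has three sources of outdegree $2$ and three sinks of indegree $2$, and its other vertices have the degrees of a tree vertex or a reticulation. It can be partitioned into three directed paths, and it is NP-complete to decide whether it can be partitioned into three induced ones.

We may assume that $\varepsilon<1$. Let $g=|V(G)|$ and $M=(2g)^{\lceil 1/\varepsilon\rceil}$. Take copies $G_1,\dots,G_M$ of $G$, and for $i<M$ join the sinks of $G_i$ to the sources of $G_{i+1}$ by three disjoint arcs. Add a leaf below each sink of $G_M$, and join the sources of $G_1$ by a rooted tree with two new vertices. The resulting network $N$ is tree-based. It has $n=Mg+5\le 2gM$ vertices, and so $n^{1-\varepsilon}\le M$.

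If $G$ can be partitioned into three induced paths, then we concatenate these partitions and extend them to the five new vertices, obtaining $\ipp(N)=3$. Otherwise, consider any IPP of $N$. Each of its paths meets each $G_i$ in an induced path or not at all, and so there are at least $4M$ such pieces. Only $3(M-1)$ arcs are available to join pieces together. Hence $\ipp(N)\ge M+3>n^{1-\varepsilon}$.
\end{proof}

\section{Tractable cases}\label{sec:tract}

In this section we treat four cases in which the problem can be solved efficiently. The first shows that the bound on $h(N)$ in Theorem~\ref{thm:hard} is best possible.

\subsection{Nearly stable networks}

The idea is to make sure that once a path has passed through a visible vertex, it never leaves the set of vertices dominated by that vertex. No chord can then jump over a visible vertex. We first describe how a vertex can be visible in a nearly stable network.

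\begin{lemma}\label{lem:local}
Let $N$ be nearly stable and let $v$ be a non-leaf vertex. If $v$ is invisible, then its children are visible reticulations. If $v$ is visible, then one of the following holds:
\begin{itemize}
\item[(a)] $v$ has a visible tree child;
\item[(b)] $v$ has an invisible tree child $w$, and $v,w$ are the parents of a visible reticulation;
\item[(c)] $v$ has two invisible tree children, and they are the parents of a visible reticulation.
\end{itemize}
In particular, $v$ is visible if and only if it has a tree child.
\end{lemma}

\begin{proof}
The children of an invisible vertex are visible, and so by (D1) they are reticulations.

Now let $v$ be visible. Among the visible vertices other than $v$ that are dominated by $v$, choose a vertex $r$ that has none of the others as an ancestor. Let $p\ne v$ be a parent of $r$. By (D2) and the choice of $r$, the vertex $p$ is dominated by $v$ and is invisible. Its parents are therefore visible, and they are dominated by $v$ as well. By the choice of $r$, the only parent of $p$ is $v$.

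So every parent of $r$ is either $v$ or an invisible tree child of $v$. If $r$ has indegree $1$, then its parent is visible by (D1), and (a) holds. Otherwise (b) or (c) holds.
\end{proof}

\begin{theorem}\label{thm:nearly}
If $N$ is nearly stable, then $\ipp(N)=|L(N)|+\beta(N)$, and an optimal IPP can be found in linear time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lower}, it suffices to construct an IPP with $|L(N)|+\beta(N)$ paths. A vertex with two tree children is the only tail of its trail, and we call it a \emph{fork}. We first choose successors in the trails that do not belong to forks.
\begin{enumerate}
\item In a cycle, take either perfect matching.
\item In a path with exactly one closed end, let all tails point towards the open end.
\item In a path with two open ends, let the first tail point left and all other tails point right.
\item In a blocked trail, give the left anchor no successor, and let all other tails point towards it.
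\end{enumerate}
Under these rules, a tail next to an open end uses that end, and at an end of type (T) the vertex $v$ uses $r$. The only reticulations that are not entered arise in rule~3, and each of them has a parent with a tree child.

A fork is visible, and so it satisfies (a) or (c) of Lemma~\ref{lem:local}. In case (a), let it use a visible child. In case (c), neither of its children has a tree child, and so their common visible child is entered from one of them. Let the fork use that one.

The non-leaf vertices without a successor are now exactly the left anchors of the blocked trails. So we have $|L(N)|+\beta(N)$ paths. These anchors have no tree child, and hence are invisible.

We claim that a visible vertex $v$ dominates all later vertices on its path. We may assume that $v$ is not a leaf, and we consider the cases of Lemma~\ref{lem:local}.
\begin{itemize}
\item In case (a), $v$ uses a visible tree child. For a fork this holds by construction. Otherwise the tree child is an end of the trail of $v$, and this end is open because an end of type (T) is invisible.
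\item In case (b), both children of $w$ are reticulations, and so $w$ is an end of type (T). Hence $v$ uses the common child of $v$ and $w$, which is visible and dominated by $v$.
\item In case (c), $v$ is followed by a tree child and then by a visible reticulation, and it dominates both.
\end{itemize}
The claim follows by induction along the path, since domination is transitive.

Now suppose that $(u,r)$ is a chord, and let $y$ be a vertex strictly between $u$ and $r$ on their path. A directed path from the root to $u$, followed by the chord, avoids $y$. So $y$ does not dominate $r$, and by the claim $y$ is invisible. In particular the successor of $u$ is invisible, and so $u$ is visible. But a visible vertex has an invisible successor only in case (c), in which it has no reticulation child. This contradiction shows that we have an IPP.

Finally, the trails can be computed in linear time, and by Lemma~\ref{lem:local} visibility can be tested in constant time.
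\end{proof}

\begin{corollary}
A nearly stable network is forest-based if and only if it has no blocked trail.
\end{corollary}

\subsection{Galled networks}

Let $N$ be galled. No reticulation has a reticulation as a parent. So every trail is a single arc leaving a reticulation, a cycle, or a path whose two ends are heads. We call a trail of the last kind a \emph{fence}, and its first and last arcs its \emph{end arcs}. Every arc inside a tree component is an end arc of exactly one fence.

Suppose that one parent $u$ of a reticulation $r$ is above the other parent $q$. We call the path from $u$ to $q$ the \emph{span} of $r$, with \emph{top} $u$ and \emph{bottom} $q$. Its first arc is an end arc of the fence that contains the head $r$. Since all reticulations are inner, a path partition has a chord if and only if, for some $r$ that has a span, all arcs of the span are used and its bottom uses $r$.

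\begin{lemma}\label{lem:cut}
A galled network is forest-based if and only if one end arc of each fence can be \emph{cut} in such a way that every span contains a cut arc.
\end{lemma}

\begin{proof}
Given such cuts, let the tails of each fence point away from its cut end, and give successors to the tails of the other trails in any way that forms a matching. No cut arc is used, and so we obtain a leaf IPP.

Conversely, consider a leaf IPP. In each fence, exactly one head is not entered. If this head is an end, then cut the arc entering it. If it is a reticulation that has a span, then cut the first arc of that span. Otherwise cut either end arc. Now consider the span of a reticulation $r$. If one of its arcs is unused, then that arc has been cut. If all of its arcs are used, then its top does not use $r$, and neither does its bottom as there is no chord. So $r$ is not entered, and the first arc of the span has been cut.
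\end{proof}

We distinguish three kinds of fence. A fence with one tail is that of a \emph{fork}, as in the last proof of the previous subsection. A fence is \emph{tight} if it has exactly two tails and these are the top and bottom of a span. We then also speak of the top and bottom of the fence. The end arc leaving the top is its \emph{near} arc, and the end arc leaving the bottom is its \emph{far} arc. All other fences are \emph{loose}. Note that the bottom of a span either has no tree child or is the bottom of a tight fence.

Forks and tight fences can be dealt with in a single pass. For a vertex $v$ of a tree component, let $T_v$ be the subtree rooted at $v$. Working upwards, we declare each $v$ to be \emph{settled}, \emph{live} or a \emph{trap}. A live vertex $v$ is given a \emph{deadline} $d(v)$, which is a vertex above $v$, and a set $S(v)$ of \emph{spare} tight fences, whose tops are above $v$.
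\begin{enumerate}
\item Suppose that $v$ has no tree child. If $v$ is not the bottom of a span, then it is settled. Otherwise it is live, $d(v)$ is the lowest top of a span with bottom $v$, and $S(v)=\emptyset$.
\item If some tree child of $v$ is not live, then $v$ is settled.
\item Otherwise, let $d$ be the highest deadline of a tree child of $v$. Let $S$ consist of the spare fences of these children, together with the fence of $v$ if $v$ is the bottom of a tight fence. Apply the first of the following cases that holds.
\begin{enumerate}
\item If $v$ is the top of a fence in $S$, then $v$ is settled.
\item If $d\neq v$, then $v$ is live, with $d(v)=d$ and $S(v)=S$.
\item If $S\ne\emptyset$, then $v$ is live and we \emph{spend} the fence $F\in S$ with the highest top. That is, $d(v)$ is the top of $F$, and $S(v)=S-\{F\}$.
\item If $S=\emptyset$, then $v$ is a trap.
\end{enumerate}
\end{enumerate}
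All vertices above a trap are settled. So the subtrees $T_t$ of distinct traps $t$ are disjoint.

\begin{theorem}\label{thm:galled}
A galled network is forest-based if and only if its traps can be assigned distinct loose fences so that the fence assigned to each trap $t$ has an end arc in $T_t$. In particular, forest-based galled networks can be recognized in polynomial time.
\end{theorem}

\begin{proof}
The traps can be found in polynomial time, and the stated condition is a bipartite matching problem. So it suffices to prove the equivalence, for which we use Lemma~\ref{lem:cut}.

($\Leftarrow$) Cut the loose fences so that $T_t$ contains a cut arc for every trap $t$. A \emph{choice} for $v$ cuts one end arc of each fork in $T_v$, and of each tight fence whose bottom is in $T_v$. Given a choice, a span is \emph{pending} if its bottom is in $T_v$ and it contains no cut arc. The choice is \emph{valid} if the tops of all pending spans are above $v$. Call $v$ \emph{clear} if it is not live, or if $T_v$ contains a cut arc of a loose fence. We prove the following by induction, working upwards.
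\begin{itemize}
\item[(i)] If $v$ is clear, then it has a choice with no pending span.
\item[(ii)] If $v$ is not clear, then it has a \emph{main} choice, in which all fences of $S(v)$ are cut at their near arcs and no pending span has its top below $d(v)$. Moreover, for each $F\in S(v)$ it has an \emph{$F$-choice}, in which all other fences of $S(v)$ are cut at their near arcs and no pending span has its top below that of $F$.
\end{itemize}
All of these choices are valid. A valid choice for the root of a tree component leaves no span of that component without a cut arc, and so the result will follow.

Both statements are immediate if $v$ has no tree child. Suppose next that $v$ has a clear tree child, or that the arc to its tree child is a cut arc of a loose fence. Then $v$ is clear. Take the choices given by (i), or else the main choices, for its tree children. If $v$ is a fork, then cut the arc to one child, leaving the arc to a clear child uncut. If $v$ is the bottom of a tight fence, then cut the near arc of that fence. No span is pending, as required.

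In the remaining case all tree children satisfy (ii), step~3 applies to $v$, and $v$ is not a trap. We first obtain a main choice and $F$-choices with respect to $d$ and $S$.
\begin{itemize}
\item If $v$ is a fork, then take the required choice for the child that supplies $d$ or $F$. Take the main choice for the other child, and cut the arc to that other child.
\item If $v$ is the bottom of a tight fence $F_0$, then extend each choice of its tree child by cutting the near arc of $F_0$. For the $F_0$-choice, extend the main choice by cutting the far arc instead. The span of $F_0$ is then the only one that can be pending.
\item Otherwise keep the choices of the tree child.
\end{itemize}
In case (a), the main choice cuts the only arc from $v$ to a tree child, and so no span is pending. In case (b), these choices are the ones required. In case (c), the $F$-choice of the spent fence $F$ meets all the requirements of (ii), because $F$ has the highest top in $S$.

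($\Rightarrow$) Suppose that every span contains a cut arc. We show that $T_t$ contains a cut arc of a loose fence for each trap $t$. This suffices, as the subtrees $T_t$ are disjoint and each fence has only one cut arc. So suppose that this fails for some $t$.

All vertices below $t$ are live. In particular, case (a) never occurs in $T_t$. Hence every tight fence with its top in $T_t$ is spent at a vertex below that top.

Moreover, $|S|=1$ whenever a fence is spent in $T_t$. Indeed, suppose that a second fence $F'$ remains spare. Its top is below the new deadline, and deadlines never move down as we move up the tree. So neither (c) nor (d) can occur before we reach the top of $F'$, and this vertex is then settled. This contradicts the fact that $t$ is a trap.

We now prove the following for each $v$ below $t$, working upwards.
\begin{itemize}
\item[(iii)] Every fence spent in $T_v$ is cut at its far arc.
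\item[(iv)] Some span has its bottom in $T_v$, has its top above $v$, and contains no cut arc of $T_v$. Furthermore, either its top is not above $d(v)$, or it is the span of a fence in $S(v)$ that is cut at its far arc.
\end{itemize}
This is clear if $v$ has no tree child. So let $v\in T_t$ be a vertex to which step~3 applies, where we allow $v=t$. We first check that (iv) holds with $d$ and $S$ in place of $d(v)$ and $S(v)$.

Suppose that an arc from $v$ to a tree child is not cut. Then the span supplied by that child contains no cut arc of $T_v$. Its top is therefore not $v$, and it has the required properties. Otherwise $v$ has just one tree child, and the arc to it is cut. By assumption this arc does not belong to a loose fence. It is not a near arc either, since its fence would have been spent below $v$ and (iii) would apply. So it is the far arc of a fence in $S$, and we take the span of that fence.

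In case (b) there is nothing more to prove. If $d=v$, then the span just found has its top above $d$, and so it belongs to a fence in $S$ that is cut at its far arc. In case (c) this is the unique fence in $S$, and it is the one that we spend. So (iii) and (iv) hold for $v$. For $v=t$ we have $d=t$ and $S=\emptyset$, which is the desired contradiction.
\end{proof}

\subsection{Tree-sibling networks with visible reticulations}

The two cases of Theorem~\ref{thm:hard} cannot be merged into one. In fact, we have the following extension of the theorem of \cite{hms} on tree-child networks.

\begin{theorem}\label{thm:both}
Every network that is both tree-sibling and reticulation-visible is forest-based.
\end{theorem}

\begin{proof}
We begin with a fact from \cite{gdz}. The child of each reticulation $\rho$ is the root of a tree component, and this component contains a leaf or both parents of some reticulation. To see this, consider the leaves and reticulations other than $\rho$ that are dominated by $\rho$, and choose one, say $r$, that has none of the others as an ancestor. By (D2), every path that goes upwards from $r$ passes only through tree vertices until it reaches $\rho$. The fact follows.

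So a reticulation always has a tree child, which we let it use. Since $N$ is tree-sibling, every other trail is a path with two open or closed head ends and at most three tails. We choose successors in these trails as follows.
\begin{itemize}
\item \emph{Two tails $u,u'$ with common child $r$.} If $r$ is not inner, then both tails use their tree children. Otherwise, name the tails so that $u'$ is not above $u$. Let $u$ use $r$, and let $u'$ use its tree child.
\item \emph{Three tails $u,q,u'$, where $r$ is the common child of $u,q$ and $r'$ is that of $q,u'$.} If neither $r$ nor $r'$ is inner, then $u$ and $u'$ use their tree children and $q$ uses $r$. Otherwise, name the tails so that $r$ is inner and so that, if one of $u,u'$ is above $q$, then $u$ is the lowest such. Let $u$ use $r$, let $q$ use $r'$, and let $u'$ use its tree child.
\end{itemize}
In each tree component other than that of the root, choose as a target a leaf or a vertex that uses an inner reticulation. A target exists by the fact above and our choices. Let each fork above the target use the child that leads towards it, and let all other forks use either child.

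A vertex that has a tree child uses a reticulation only if that reticulation is inner. Hence the path through the root of such a component either ends in a leaf of the component or leaves it through an inner reticulation.

All paths end in leaves. Suppose that $(a,r)$ is a chord, and that some reticulation lies strictly between $a$ and $r$ on their path. Let $\rho$ be the last one. Then the path leaves the component below $\rho$ through $r$, and so $r$ is inner. Thus $a$ lies in this component, which is impossible as $a$ is an ancestor of $\rho$.

So $r$ is inner, and the path follows a tree component from $a$ down to the parent that uses $r$. With two tails, this is excluded by the way we named them. With three tails, $q$ is not above $u$, and so the only possibility is that $a=u'$ is above $q$. But then $u$ lies between $u'$ and $q$, and the path leaves the component at $u$. Hence there is no chord.
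\end{proof}

\subsection{Networks of bounded level}

The treewidth of a network is bounded in terms of its level, and so fixed-parameter tractability could be deduced from Courcelle's theorem \cite{courcelle}. A direct argument gives the right dependence on the level.

\begin{theorem}\label{thm:level}
For a network $N$ of level $\ell$, the number $\ipp(N)$ can be computed in time $O(2^\ell n)$. Assuming the ETH, forest-based networks cannot be recognized in time $2^{o(\ell)}n^{O(1)}$.
\end{theorem}

\begin{proof}
The second statement follows from Theorem~\ref{thm:hard}, as $\ell\le n$.

For the first, we minimize the number of non-leaf vertices without a successor. Call a biconnected component with at least three vertices a \emph{blob}. Blobs are vertex-disjoint, and each has a unique source. Both arcs entering a reticulation lie in one blob, as does a chord together with the subpath that it spans. So we can treat each blob $B$ separately, regarding the heads of the arcs leaving $B$ as leaves. A non-leaf vertex outside the blobs may use either child.

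Delete one arc entering each reticulation of $B$, in each of the at most $2^\ell$ possible ways. This gives a rooted tree $T$, and the used arcs of any path partition lie in one of these trees. For a vertex $v$ of $T$, let $e(v)$ be the depth of $u$ if an arc $(u,v)$ was deleted and $u$ is an ancestor of $v$ in $T$. Let $e(v)=-1$ otherwise.

Consider the chordless path partitions of the subtree rooted at $v$ that use only arcs of $T$. The \emph{cost} of such a partition is its number of non-leaf vertices without a successor. Let $c(v)$ be the least cost. Among the partitions of least cost, let $\delta(v)$ be the least possible value of the maximum of $e$ on the path starting at $v$. A path starting at a child of $v$ can be extended to $v$ without creating a chord exactly when this maximum is less than the depth of $v$.

For a leaf, $c(v)=0$ and $\delta(v)=-1$. For any other vertex $v$, let $c$ be the sum of $c(w)$ and $\delta$ the minimum of $\delta(w)$, both taken over the children $w$ of $v$ in $T$. If there are no such children, then $c=0$ and $\delta=\infty$. Cost $c$ can be attained only by using a least-cost partition below every child and giving $v$ a successor. Hence, if $\delta$ is less than the depth of $v$, then $c(v)=c$ and $\delta(v)=\max\{e(v),\delta\}$. Otherwise it is optimal to give $v$ no successor, and so $c(v)=c+1$ and $\delta(v)=e(v)$.

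Each tree is thus processed in time linear in the size of $B$, which gives the stated bound.
\end{proof}

\section{Unrooted forest-based networks}\label{sec:unrooted}

A \emph{binary unrooted network} is a connected simple graph in which every vertex has degree $1$ or $3$, and which has at least one \emph{leaf}, that is, a vertex of degree $1$. Following \cite{lm}, it is \emph{forest-based} if its vertex set can be partitioned into induced trees whose vertices of degree at most $1$ are precisely the leaves of the network.

Suppose that such a network contains a cycle. Then at least two of these trees must have more than one vertex, and each such tree contains at least two leaves. So the network needs at least four leaves to be forest-based. With exactly four, it is forest-based if and only if it can be partitioned into two induced paths \cite[Lemma~1]{lm}.

We shall use the theorem of Yeo, published in \cite{bjy}, that it is NP-complete to decide whether a digraph in which every vertex has indegree and outdegree $2$ contains two arc-disjoint Hamiltonian cycles. Our gadget is an undirected version of the path switcher in \cite{lm}.

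\begin{theorem}\label{thm:unrooted}
It is NP-complete to decide whether a binary unrooted network is forest-based, even if it is bipartite and has four leaves.
\end{theorem}

\begin{proof}
The problem is clearly in NP. Let $D$ be a digraph as above with at least three vertices, and fix a vertex $z$. We may assume that the underlying graph of $D-z$ is connected, as otherwise $D$ is not Hamiltonian.

Replace each vertex $v$ by two \emph{in-vertices} and two \emph{out-vertices}. For $v\ne z$, join both in-vertices to both out-vertices, forming a $4$-cycle $Q_v$. For each arc $(u,v)$ of $D$, add an \emph{external} edge between an out-vertex of $u$ and an in-vertex of $v$, in such a way that every vertex receives exactly one external edge. The result is a bipartite binary unrooted network $N$, whose four leaves are the vertices that replace $z$.

Suppose that $D$ has two arc-disjoint Hamiltonian cycles. Each of them gives a path between two leaves of $N$, which follows the corresponding external edges and uses one edge of every $Q_v$. These two paths partition the vertices of $N$. The remaining two edges of each $Q_v$ join different paths, and so both paths are induced.

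Conversely, suppose that $N$ is partitioned into two induced paths, and call an edge \emph{mixed} if its ends lie on different paths. The ends of the two paths are the four leaves. So each vertex of degree $3$ meets exactly one mixed edge, and the leaves meet none. Each $Q_v$ contains an even number of mixed edges, and this number is not zero as the paths are induced. Hence exactly two opposite edges of $Q_v$ are mixed, and no external edge is mixed.

It follows that each path passes through each $Q_v$ exactly once, along an edge between an in-vertex and an out-vertex. It therefore traverses all of its external edges in the direction of $D$, or all of them in the opposite direction. So each path gives a Hamiltonian cycle of $D$, and the two cycles are arc-disjoint.
\end{proof}

\begin{corollary}
It is NP-complete to decide whether a bipartite graph of maximum degree $3$ can be partitioned into two induced paths.
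\end{corollary}

\section{Discussion}

We have located the point at which recognizing binary forest-based networks becomes hard. In terms of visibility, the answer is always positive when $h(N)=0$, it is governed by blocked trails when $h(N)\le 1$, and the problem is NP-complete when $h(N)\le 2$. Among the standard classes, the problem is tractable for nearly stable networks, galled networks and networks of bounded level. It is NP-complete for reticulation-visible networks, tree-sibling networks and binary unrooted networks.

The scope of these results is limited in two ways. They concern binary networks only, and the methods are specific to this setting and do not give a general theory of induced path partitions. Also, of the six questions raised at the end of \cite{lm}, we have not addressed the one on non-binary networks with two leaves or the one on stable sets. We close with some further questions.
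\begin{itemize}
\item Is recognition tractable for non-binary nearly stable or galled networks? Zig-zag trails are no longer paths or cycles in that setting, and both of our algorithms depend on this.
\item Can $\ipp(N)$ be computed in polynomial time for galled networks? Theorem~\ref{thm:galled} only decides whether it equals $|L(N)|$.
\item How well can $\ipp(N)-|L(N)|$ be approximated additively on reticulation-visible networks?
\item Does Theorem~\ref{thm:unrooted} remain true for planar networks with a bounded number of leaves?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{bjy} Bang-Jensen, J., Yeo, A.: Decomposing $k$-arc-strong tournaments into strong spanning subdigraphs. Combinatorica \textbf{24}(3), 331--349 (2004)

\bibitem{cardona} Cardona, G., Llabr\'es, M., Rossell\'o, F., Valiente, G.: A distance metric for a class of tree-sibling phylogenetic networks. Bioinformatics \textbf{24}(13), 1481--1488 (2008)

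\bibitem{courcelle} Courcelle, B.: The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. Information and Computation \textbf{85}(1), 12--75 (1990)

\bibitem{fernau} Fernau, H., Foucaud, F., Mann, K., Padariya, U., Rao K.N., R.: Parameterizing path partitions. arXiv:2212.11653

\bibitem{fss} Francis, A., Semple, C., Steel, M.: New characterisations of tree-based networks and proximity measures. Advances in Applied Mathematics \textbf{93}, 93--107 (2018)

\bibitem{fs} Francis, A.R., Steel, M.: Which phylogenetic networks are merely trees with additional arcs? Systematic Biology \textbf{64}(5), 768--777 (2015)

\bibitem{gambette} Gambette, P., Gunawan, A.D.M., Labarre, A., Vialette, S., Zhang, L.: Locating a tree in a phylogenetic network in quadratic time. In: RECOMB 2015, pp.~96--107. Springer (2015)

\bibitem{gdz} Gunawan, A.D.M., DasGupta, B., Zhang, L.: A decomposition theorem and two algorithms for reticulation-visible networks. Information and Computation \textbf{252}, 161--175 (2017)

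\bibitem{hayamizu} Hayamizu, M.: A structure theorem for rooted binary phylogenetic networks and its implications for tree-based networks. SIAM Journal on Discrete Mathematics \textbf{35}(4), 2490--2516 (2021)

\bibitem{hms} Huber, K.T., Moulton, V., Scholz, G.E.: Forest-based networks. Bulletin of Mathematical Biology \textbf{84}(10), 119 (2022)

\bibitem{hk} Huson, D.H., Kl\"opper, T.H.: Beyond galled trees -- decomposition and computation of galled networks. In: RECOMB 2007, pp.~211--225. Springer (2007)

\bibitem{prox} van Iersel, L., Jones, M., Julien, E., Long, Y., Murakami, Y.: Proximity measures for classes of phylogenetic networks. arXiv:2607.11325 (2026)

\bibitem{ipz} Impagliazzo, R., Paturi, R., Zane, F.: Which problems have strongly exponential complexity? Journal of Computer and System Sciences \textbf{63}(4), 512--530 (2001)

\bibitem{jvi} Jetten, L., van Iersel, L.: Nonbinary tree-based phylogenetic networks. IEEE/ACM Transactions on Computational Biology and Bioinformatics \textbf{15}(1), 205--217 (2018)

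\bibitem{lm} Lafond, M., Moulton, V.: Path partitions of phylogenetic networks. arXiv:2408.06489 (2024)

\bibitem{llm} Le, H.-O., Le, V.B., M\"uller, H.: Splitting a graph into disjoint induced paths or cycles. Discrete Applied Mathematics \textbf{131}(1), 199--212 (2003)

\bibitem{steel} Steel, M.: Phylogeny: Discrete and Random Processes in Evolution. SIAM, Philadelphia (2016)

\bibitem{tovey} Tovey, C.A.: A simplified NP-complete satisfiability problem. Discrete Applied Mathematics \textbf{8}(1), 85--89 (1984)

\bibitem{zhang} Zhang, L.: On tree-based phylogenetic networks. Journal of Computational Biology \textbf{23}(7), 553--565 (2016)

\end{thebibliography}

\end{document}
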